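\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\no}{\noindent}

\title{A short proof of the super-replication theorem\\
for financial markets with partial transaction costs}
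\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentahar and Bouchard (2004) showed that, in a diffusion market where only some
of the assets bear proportional transaction costs, a European claim is
super-replicated at least cost by a static position in these assets and a
dynamic position in the other ones. Their proof rests on stochastic target
problems, viscosity solutions and a comparison theorem. We give a short
probabilistic proof under the same assumptions. A change of drift, which cannot
be detected from the frictionless assets, makes the remaining prices follow a
prescribed process. The supermartingale inequality then yields lower bounds for
the price, and the optimal static position is the slope of a separating
hyperplane in finite dimension.
\end{abstract}

\no{\sl Key words:} partial transaction costs, super-replication, Girsanov's
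theorem.

\section{Introduction}

Davis and Clark (1994) conjectured that, under proportional transaction costs,
the cheapest way to cover a call option in the Black and Scholes model is to buy
the stock and keep it. This was confirmed by Soner, Shreve and Cvitani\'c (1995)
and by Levental and Skorohod (1997). Cvitani\'c, Pham and Touzi (1999) treated
general European claims in a one-dimensional diffusion model, and Bouchard and
Touzi (2000) treated several assets. Probabilistic proofs based on conditional
full support were later given by Guasoni, R\'asonyi and Schachermayer (2008), by
Blum (2009) for several assets, and by Dolinsky and Soner (2017) for
path-dependent claims.

Bentahar and Bouchard (2004) considered a market in which some risky assets are
traded for free. They proved that it is optimal to hold a fixed number of each
costly asset, and to hedge what remains dynamically with the free ones. They
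start from a parameterized family of fictitious markets, whose value function is
a viscosity supersolution of a singular equation by the arguments of Bouchard
and Touzi (2000). They then introduce a second family of control problems,
establish its subsolution property in the interior and at maturity, and link the
two families by a comparison theorem for unbounded solutions. We know of no
other proof of their result.

The proof given here uses no PDE, no dynamic programming and no duality theorem
for markets with friction. It relies on one observation. Since the volatility
matrix is invertible, we can add a drift to the costly assets without changing
the law of the free ones. A strong mean-reverting drift keeps the costly assets,
with high probability, close to any given continuous process built from the free
assets. Hence a martingale that is replicable in the free market can serve as a
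frictionless price for the costly assets. The resulting lower bounds only
involve the terminal value of this martingale, subject to a constraint on its
mean. The Lagrange multiplier of this constraint is the optimal static position.

Several ingredients have earlier sources. Bounding the price by means of
martingales that lie in the bid-ask spread goes back to Jouini and Kallal
(1995), Cvitani\'c and Karatzas (1996) and Kabanov (1999). The use of Girsanov's
theorem to make such prices approximate a given Brownian martingale is due to
Kusuoka (1992), as reported by Dolinsky and Neufeld (2018). The latter paper is
the closest to our change of measure. In a frictionless model, it forces the
volatility to follow a prescribed process while preserving the Brownian motion
of the stock. Lemma \ref{lem steer} below is the analogue of that property, with
the costly prices in place of the volatility. Finally, combining Lyapunov's
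convexity theorem with a separation argument is a classical way to handle
non-concave integral problems, see Aumann and Perles (1965).

Sections \ref{sec nota} and \ref{sec model} contain the notations and the model,
and Section \ref{sec main} the statement. The lower bounds are derived in
Section \ref{sec fict}. Section \ref{sec proof} completes the proof.

\section{Notations}\label{sec nota}

We write $x\cdot y$ for the scalar product, $|\cdot|$ for the Euclidean norm of
a vector or a matrix, $'$ for transposition, $\one_i$ for the $i$-th basis
vector and $\diag[x]$ for the diagonal matrix with diagonal $x$. For vectors,
the operations $xy$, $x/y$, $e^x$ and $\ln x$ act \emph{component by component}.

Two integers $d_f,d_c\ge1$ are fixed, and $d:=d_f+d_c$. A vector $s\in\R^d$ is
split as $(s^f,s^c)\in\R^{d_f}\times\R^{d_c}$. Likewise, $\sigma^f$ and
$\sigma^c$ consist of the first $d_f$ and the last $d_c$ rows of a matrix
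$\sigma$. A vector $x\in\R^{1+d_c}$ is split as
$(x^1,\underline{x})\in\R\times\R^{d_c}$. Relations between random variables
hold almost surely.

\section{The model}\label{sec model}

The setting is that of Bentahar and Bouchard (2004). We work on a complete
probability space $(\Omega,\mathcal{F},\P)$, with a $d$-dimensional Brownian
motion $W$ on $[0,T]$ and its augmented filtration $\F$.

\subsection{The financial market}

The price of the num\'eraire is $1$, and the risky prices solve
\begin{equation}\label{eq S}
dS(t)=\diag[S(t)]\,\sigma(t,S(t))\,dW(t),\qquad S(0)\in(0,\infty)^d .
\end{equation}
The $d\times d$ matrix $\sigma$ is defined on $[0,T]\times\R^d_+$, is
invertible, and has a locally bounded inverse. The map
$s\mapsto\diag[s]\sigma(t,s)$ is Lipschitz with linear growth, uniformly in $t$.
Its $i$-th row vanishes when $s^i=0$, so the Lipschitz condition gives a
constant $\kappa$ such that
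\[
|\sigma|\le\kappa\quad\mbox{on }[0,T]\times(0,\infty)^d .
\]
In particular, $S$ is a martingale with values in $(0,\infty)^d$.

A portfolio consists of $1+d_c$ accounts. The first one holds the num\'eraire
and the assets $S^f$, which are traded for free. The other ones hold the assets
$S^c$. Adding one unit of value to account $j$ costs $1+\lambda^{ij}$ units from
account $i$, where $\lambda^{ij}\ge0$. Such a transfer subtracts
\[
v_{ij}:=(1+\lambda^{ij})\one_i-\one_j
\]
from the portfolio. As in the original paper, the costs are normalized so that
an indirect transfer is never cheaper than a direct one:
\begin{equation}\label{eq triangle}
1+\lambda^{ij}\le(1+\lambda^{ik})(1+\lambda^{kj}),\qquad i,j,k\le 1+d_c .
\end{equation}

A strategy is a pair $(\phi,L)$. Here $\phi$ is a predictable $\R^{d_f}$-valued
process with $\int_0^T|\phi|^2dt<\infty$, and the $L^{ij}$, $i,j\le1+d_c$, are
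adapted, right-continuous and nondecreasing, with $L^{ij}(0-)=0$. The portfolio
$X=X_x^{\phi,L}$ starts from $X(0-)=x\in\R^{1+d_c}$ and evolves according to
\begin{equation}\label{eq X}
dX=\Big(\phi\cdot dS^f,\ \underline{X}\,\frac{dS^c}{S^c}\Big)
-\sum_{i,j}v_{ij}\,dL^{ij}.
\end{equation}

\subsection{The super-replication problem}

The solvency region $K$ is the convex cone generated by $\R^{1+d_c}_+$ and the
$v_{ij}$, and $x\succeq y$ means $x-y\in K$. Set
\[
\Lambda:=\{r\in\R^{d_c}_+ : (1,r)\cdot v_{ij}\ge0\mbox{ for all }i,j\}.
\]
This is a compact convex subset of $(0,\infty)^{d_c}$. (The original paper
writes $\Lambda$ for $\{1\}\times\Lambda$.) Since $\{1\}\times\Lambda$ generates
the positive polar of $K$,
\begin{equation}\label{eq order}
x\succeq y\quad\Longleftrightarrow\quad
(1,r)\cdot(x-y)\ge0\ \mbox{ for all }r\in\Lambda .
\end{equation}

The set $\Ac$ of admissible strategies consists of the $(\phi,L)$ such that
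\begin{equation}\label{eq adm}
X_0^{\phi,L}(t)\succeq-\big(c+\delta_f\cdot S^f(t),\,\delta S^c(t)\big),
\qquad t\le T,
\end{equation}
for some $c,\delta\in\R$ and $\delta_f\in\R^{d_f}$. A claim is a function
$g:\R^d_+\to\R^{1+d_c}$ such that, for some constants of the same kind,
\begin{equation}\label{eq g}
g(s)\succeq-(c+\delta_f\cdot s^f,\,\delta s^c),\qquad s\in\R^d_+ .
\end{equation}
Its super-replication price is
\[
p:=\inf\big\{w\in\R : X^{\phi,L}_{w\one_1}(T)\succeq g(S(T))
\mbox{ for some }(\phi,L)\in\Ac\big\}.
\]

\section{The explicit characterization}\label{sec main}

For $(x,z,r)\in\R^{d_f}_+\times\R^{d_c}_+\times\Lambda$, let
\[
\Gamma(x,z,r):=(1,r)\cdot g(x,z/r),\qquad
G(x,z):=\sup_{r\in\Lambda}\Gamma(x,z,r),
\]
and let $\hat G(x,\cdot)$ be the concave envelope of $G(x,\cdot)$. The
assumptions are those of the original paper.

\medskip
\no$\mathbf{(H\lambda)}$: $\lambda^{ij}+\lambda^{ji}>0$ whenever $i\ne j$.

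\no$\mathbf{(H\sigma)}$: $\sigma^f(t,s)$ does not depend on $s^c$.

\no$\mathbf{(Hg)}$: $g$ is lower semicontinuous, and $\hat G$ is continuous with
linear growth.
\medskip

\no Under $(Hg)$, the function $\Gamma$ is lower semicontinuous, and by
\eqref{eq g} it has linear growth. For $\Delta\in\R^{d_c}$, we set
\begin{gather*}
C(x;\Delta):=\sup_{z\in(0,\infty)^{d_c}}\{\hat G(x,z)-\Delta\cdot z\},\qquad
h(\Delta):=\max_{r\in\Lambda}\Delta\cdot(rS^c(0)),\\
J(\Delta):=\E\big[C(S^f(T);\Delta)\big]+h(\Delta).
\end{gather*}
The expectation is well defined in $(-\infty,\infty]$, see the first step of
Section \ref{sec proof}. Let $\Ac^{BH}$ be the set of $(\phi,L)\in\Ac$ such that
$L$ is constant on $[0,T]$. We say that such a strategy \emph{holds $\Delta$} if
$\underline{X}_0^{\phi,L}(t)=\Delta S^c(t)$ for all $t\in[0,T]$. The original
paper abbreviates this as ``$L=\Delta$''.

\begin{Theorem}[Bentahar and Bouchard]\label{thm main}
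Under $(H\lambda)$, $(H\sigma)$ and $(Hg)$,
\[
p=\min\big\{w\in\R : X^{\phi,L}_{w\one_1}(T)\succeq g(S(T))
\mbox{ for some }(\phi,L)\in\Ac^{BH}\big\}.
\]
Furthermore, $p=J(\hat\Delta)$ for some $\hat\Delta\in\R^{d_c}$, and the minimum
is attained by a strategy in $\Ac^{BH}$ that holds $\hat\Delta$.
\end{Theorem}

\begin{Corollary}\label{cor main}
Under the same assumptions, $p=\min_{\Delta\in\R^{d_c}}J(\Delta)$, and every
minimizer is held by an optimal strategy in $\Ac^{BH}$.
\end{Corollary}

\begin{Remark}
The proof does not use the continuity of $\hat G$.
\end{Remark}

\section{Fictitious prices}\label{sec fict}

From now on, $(H\lambda)$, $(H\sigma)$ and $(Hg)$ are in force.

\subsection{Two elementary facts}

\begin{Lemma}\label{lem cone}
The interior $\Oc$ of $\Lambda$ is nonempty, and thus dense in $\Lambda$. Every
element of $K$ is a nonnegative combination of the $v_{ij}$.
\end{Lemma}

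\begin{proof}
Put $\xi_k^k:=1$ and $\xi_k^j:=1+\lambda^{kj}$ for $j\ne k$. Let $i\neq j$. By
\eqref{eq triangle} and $(H\lambda)$, we have $\xi_k\cdot v_{ij}\ge0$ for all
$k$, with strict inequality for $k=j$. So $\xi:=\sum_k\xi_k$ satisfies
$\xi\cdot v_{ij}>0$ for all $i\ne j$, and $\underline{\xi}/\xi^1\in\Oc$. The
second claim follows from $(H\lambda)$ and the identity
$(1+\lambda^{ji})v_{ij}+v_{ji}=[(1+\lambda^{ij})(1+\lambda^{ji})-1]\one_i$.
\end{proof}

We next isolate the noise of the free market. By $(H\sigma)$, the matrix
$a:=(\sigma^f\sigma^{f\prime})^{1/2}$ is a function of $(t,s^f)$. Since
$\sigma^f\sigma^{f\prime}$ is a principal submatrix of $\sigma\sigma'$, it is
uniformly positive definite on compact subsets of $[0,T]\times(0,\infty)^{d_f}$.
On such sets, $a^{-1}$ is therefore bounded and $a$ is Lipschitz in $s^f$. By
L\'evy's characterization,
\begin{equation}\label{eq B}
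B:=\int_0^\cdot(a^{-1}\sigma^f)(t,S^f(t))\,dW(t)
\end{equation}
is a $d_f$-dimensional $\F$-Brownian motion. Let $\G=(\Gc_t)_{t\le T}$ be its
augmented filtration.

\begin{Lemma}\label{lem rep}
The process $S^f$ is $\G$-adapted. If $H$ is integrable and $\Gc_T$-measurable,
then $\E[H|\Gc_t]=\E[H]+\int_0^t\psi\cdot dS^f$ for some predictable $\psi$ with
$\int_0^T|\psi|^2dt<\infty$.
\end{Lemma}

\begin{proof}
The equation $dS^f=\diag[S^f]a(t,S^f)dB$ has locally Lipschitz coefficients on
$(0,\infty)^{d_f}$, so its solution $S^f$ is $\G$-adapted. By It\^o's
representation theorem, $\E[H|\Gc_t]=\E[H]+\int_0^t\beta\cdot dB$ with
$\int_0^T|\beta|^2dt<\infty$. Take $\psi:=\diag[S^f]^{-1}a^{-1}\beta$.
\end{proof}

\subsection{Steering the costly assets}

\begin{Lemma}\label{lem steer}
Let $y$ be a continuous $\G$-adapted process with $y(0)=\ln S^c(0)$, and let
$\eps>0$. There is a probability $\Q\sim\P$ such that $\Q=\P$ on $\Gc_T$, $S^f$
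is an $(\F,\Q)$-local martingale, and
\[
\Q\Big[\sup_{t\le T}|\ln S^c(t)-y(t)|\ge\eps\Big]\le\eps .
\]
\end{Lemma}

\begin{proof}
We pull $\ln S^c$ towards $y$ at a large rate $n$. Let
\[
y_n(t):=e^{-nt}y(0)+n\int_0^te^{-n(t-u)}y(u)\,du,\qquad U:=\ln S^c-y_n .
\]
Then $\dot y_n=n(y-y_n)$ and $U(0)=0$. Also, $y_n(t)$ is an average of $y$ over
$[0,t]$, and $y_n\to y$ uniformly on $[0,T]$ along each path. With
$\inf\emptyset=\infty$, define
\[
\nu_n:=\inf\{t\le T:|\ln S^f(t)|+|y(t)|\ge n\},\qquad
\tau:=T\wedge\nu_n\wedge\inf\{t:|U(t)|\ge\eps/2\}.
\]
Let $\gamma^i$ be the squared norm of the $i$-th row of $\sigma^c(t,S(t))$, and
set
\[
\theta:=\sigma(t,S(t))^{-1}
\begin{pmatrix}0\\ \frac12\gamma+n(y-\ln S^c)\end{pmatrix}\one_{\{t<\tau\}} .
\]
Before $\tau$, the processes $y$ and $\ln S$ are bounded by a constant, so
$\theta$ is bounded. By Girsanov's theorem,
$\tilde W:=W-\int_0^\cdot\theta\,dt$ is an $\F$-Brownian motion under some
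$\Q_n\sim\P$.

Since $\sigma^f\theta=0$, we may replace $W$ by $\tilde W$ in the equation of
$S^f$ and in \eqref{eq B}. Thus, under $\Q_n$, $S^f$ is a local martingale and
$B$ is a Brownian motion. The latter property gives $\Q_n=\P$ on $\Gc_T$.

On $[0,\tau]$ we have $dU=-nU\,dt+\sigma^c\,d\tilde W$ and $|U|\le\eps/2$.
It\^o's formula gives
\[
\E^{\Q_n}\big[|U(\tau)|^4\big]\le
\E^{\Q_n}\Big[\int_0^\tau\big(6\kappa^2|U|^2-4n|U|^4\big)dt\Big]
\le\frac{9\kappa^4T}{4n},
\]
because $6\kappa^2q-4nq^2\le9\kappa^4/(4n)$ for all real $q$. If $\nu_n>T$ and
$|U(\tau)|<\eps/2$, then $|U|<\eps/2$ on the whole of $[0,T]$. Using $\Q_n=\P$
on $\Gc_T$ and Markov's inequality, we obtain
\[
\Q_n\Big[\sup_{t\le T}|\ln S^c-y|\ge\eps\Big]\le
\P[\nu_n\le T]+\P\Big[\sup_{t\le T}|y_n-y|\ge\frac\eps2\Big]
+\frac{36\kappa^4T}{n\eps^4}.
\]
The right-hand side tends to $0$. Take $\Q:=\Q_n$ with $n$ large.
\end{proof}

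\subsection{A lower bound for $p$}

Let $\Pc$ be the set of $\Gc_T$-measurable pairs $(\zeta,\rho)$ that take
finitely many values, all in $(0,\infty)^{d_c}\times\Oc$. Below, $\zeta$ is the
terminal value of a fictitious price for $S^c$, and $\rho$ is the target for its
terminal ratio to $S^c$.

\begin{Proposition}\label{prop lower}
If $(\zeta,\rho)\in\Pc$ and $r_0:=\E[\zeta]/S^c(0)\in\Oc$, then
$p\ge\E[\Gamma(S^f(T),\zeta,\rho)]$.
\end{Proposition}

\begin{proof}
Let $w\in\R$ and $(\phi,L)\in\Ac$ be such that $X:=X^{\phi,L}_{w\one_1}$
satisfies $X(T)\succeq g(S(T))$. By \eqref{eq order}, \eqref{eq adm} and
\eqref{eq g}, there is an affine function
$\ell(x,z)=k(1+\sum_ix^i+\sum_iz^i)$ such that, for all $r\in\Lambda$ and
$t\le T$,
\begin{equation}\label{eq ell}
\Gamma(\cdot,\cdot,r)\ge-\ell,\qquad
(1,r)\cdot X(t)\ge-\ell\big(S^f(t),rS^c(t)\big).
\end{equation}

\no 1. \emph{The fictitious price.} Consider the continuous $\G$-adapted
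processes
\[
Z(t):=\E[\zeta|\Gc_t],\qquad
\pi(t):=\Big(1-\frac tT\Big)r_0+\frac tT\,\E[\rho|\Gc_t],\qquad
y:=\ln(Z/\pi).
\]
Note that $y(0)=\ln S^c(0)$. The process $\pi$ stays in the convex hull of $r_0$
and the values of $\rho$, which is a compact subset of $\Oc$. So, for every
small enough $\eps>0$, we have $\pi(t)e^\eta\in\Lambda$ whenever $t\le T$ and
$|\eta|\le\eps$. Fix such an $\eps$, take $\Q$ from Lemma \ref{lem steer}, and
put
\[
\tau:=T\wedge\inf\{t:|\ln S^c(t)-y(t)|\ge\eps\},\qquad
A:=\Big\{\sup_{t\le T}|\ln S^c-y|<\eps\Big\}.
\]
Then $\Q[A]\ge1-\eps$, and the ratio $R:=Z/S^c=\pi e^{y-\ln S^c}$ belongs to
$\Lambda$ on $[0,\tau]$.

\smallskip
\no 2. \emph{The portfolio valued at the fictitious price.} By \eqref{eq X}, the
vector $N:=\underline{X}/S^c$ of numbers of shares has finite variation, with
$dN=-\sum_{i,j}(\underline{v_{ij}}/S^c)\,dL^{ij}$ and $N(0-)=0$. Integration by
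parts in $(1,R)\cdot X=X^1+N\cdot Z$ gives
\[
(1,R(t))\cdot X(t)=M(t)-\sum_{i,j}\int_{[0,t]}(1,R(u))\cdot v_{ij}\,dL^{ij}(u),
\]
where $M(t):=w+\int_0^t\phi\cdot dS^f+\int_0^tN(u-)\cdot dZ(u)$. The last sum is
nonnegative for $t\le\tau$, by the definition of $\Lambda$. Together with
\eqref{eq ell}, this shows that
\begin{equation}\label{eq Y}
Y:=M+\ell(S^f,Z)\ \ge\ (1,R)\cdot X+\ell(S^f,Z)\ \ge\ 0
\qquad\mbox{on }[0,\tau].
\end{equation}
By Lemma \ref{lem rep}, $Z$ is a stochastic integral with respect to $S^f$.
Hence $Y$ is a $\Q$-local martingale, and Fatou's lemma gives
$Y(0)\ge\E^\Q[Y(\tau)]$.

\smallskip
\no 3. \emph{The limit $\eps\to0$.} Define
\[
\Psi_\eps:=\eps^{-1/2}\wedge\inf_{|\eta|\le\eps}
\big\{\Gamma(S^f(T),\zeta,\rho e^\eta)+\ell(S^f(T),\zeta)\big\}\ \ge\ 0 .
\]
This variable is $\Gc_T$-measurable, since minimizing a lower semicontinuous
function over a compact set of parameters preserves lower semicontinuity. On
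$A$, we have $\tau=T$ and $R(T)=\rho e^\eta$ with $|\eta|\le\eps$. Moreover
$S^c(T)=\zeta/R(T)$, so that, on $A$,
\[
(1,R(T))\cdot X(T)\ge(1,R(T))\cdot g(S(T))=\Gamma(S^f(T),\zeta,R(T)).
\]
By \eqref{eq Y}, it follows that $Y(\tau)\ge\Psi_\eps\one_A$. Since $S^f$ is a
$\P$-martingale and $\Q=\P$ on $\Gc_T$,
\[
w+\E[\ell(S^f(T),\zeta)]=Y(0)\ge\E^\Q[\Psi_\eps\one_A]
\ge\E[\Psi_\eps]-\sqrt\eps .
\]
As $\eps\downarrow0$, $\Psi_\eps$ increases to
$\Gamma(S^f(T),\zeta,\rho)+\ell(S^f(T),\zeta)$, by lower semicontinuity.
Monotone convergence yields $w\ge\E[\Gamma(S^f(T),\zeta,\rho)]$.
\end{proof}

\section{Proof of Theorem \ref{thm main} and Corollary \ref{cor main}}
\label{sec proof}

We shall use Lyapunov's convexity theorem in the following form, see Rudin
(1991), Theorem 5.5. \emph{If $\Xi$ is an integrable random vector on an
atomless probability space and $\alpha\in[0,1]$, there is an event $A$ such that
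$\E[\Xi\one_A]=\alpha\E[\Xi]$.} It applies to $(\Omega,\Gc_T,\P)$, because
$B(T)$ has a density.

\medskip
\no 1. \emph{A formula for $C$.} Let $(z_m,r_m)_{m\ge1}$ be a dense sequence in
$(0,\infty)^{d_c}\times\Oc$. Then
\begin{equation}\label{eq C}
C(x;\Delta)=\sup_{m\ge1}\{\Gamma(x,z_m,r_m)-\Delta\cdot z_m\}.
\end{equation}
The inequality $\ge$ is clear. Conversely, suppose that the right-hand side is a
finite number $q$. By Lemma \ref{lem cone} and lower semicontinuity,
$\Gamma(x,z,r)\le q+\Delta\cdot z$ on all of $\R^{d_c}_+\times\Lambda$. This
affine function of $z$ dominates $G(x,\cdot)$, hence also $\hat G(x,\cdot)$, and
so $C(x;\Delta)\le q$. By \eqref{eq C} and \eqref{eq g}, $C(\cdot;\Delta)$ is
Borel and bounded from below by an affine function.

\medskip
\no 2. \emph{If $J(\Delta)<\infty$, some strategy in $\Ac^{BH}$ holds $\Delta$
and super-replicates $g$ from the capital $J(\Delta)$.} By \eqref{eq order}, the
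vector $(h(\Delta),-\Delta S^c(0))$ belongs to $K$. By Lemma \ref{lem cone}, it
equals $\sum_{i,j}L^{ij}v_{ij}$ for some constants $L^{ij}\ge0$, which define
$L$ on $[0,T]$. Let $\phi$ be the integrand given by Lemma \ref{lem rep} for
$H:=C(S^f(T);\Delta)$. Then
\[
X(t):=X^{\phi,L}_{J(\Delta)\one_1}(t)=\big(\E[H|\Gc_t],\ \Delta S^c(t)\big),
\qquad t\le T .
\]
Condition \eqref{eq adm} holds, since $H$ dominates an affine function of
$S^f(T)$ and $S^f$ is a $\G$-martingale. For all $r\in\Lambda$, the definition
of $C$ gives
\[
(1,r)\cdot X(T)=H+\Delta\cdot(rS^c(T))\ge\Gamma(S^f(T),rS^c(T),r)
=(1,r)\cdot g(S(T)).
\]
Thus $X(T)\succeq g(S(T))$. In particular, $p\le J(\Delta)$ for every $\Delta$.

\medskip
\no 3. \emph{There is a $\hat\Delta$ such that $J(\hat\Delta)\le p$.} The linear
growth of $\hat G$ makes $J(k,\dots,k)$ finite for large $k$, so $p<\infty$. For
$r\in\Oc$, Proposition \ref{prop lower} applies to the constant pair
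$(rS^c(0),r)$, so $p>-\infty$. Consider the subsets of $\R^{d_c}\times\R$
\begin{align*}
\Rc&:=\big\{\E\big[\big(\zeta,\Gamma(S^f(T),\zeta,\rho)\big)\big]:
(\zeta,\rho)\in\Pc\big\},\\
\Dc&:=\{(rS^c(0),q):r\in\Oc,\ q>p\}.
\end{align*}
They are disjoint by Proposition \ref{prop lower}, and $\Dc$ is nonempty, open
and convex. The set $\Rc$ is convex too. Indeed, take two pairs in $\Pc$, with
integrands $\Xi_1$ and $\Xi_2$, and let $\alpha\in[0,1]$. Choose $A\in\Gc_T$
with $\E[(\Xi_1-\Xi_2)\one_A]=\alpha\E[\Xi_1-\Xi_2]$. Using the first pair on
$A$ and the second one outside $A$, we get an element of $\Pc$ that produces the
point $\alpha\E[\Xi_1]+(1-\alpha)\E[\Xi_2]$.

By the separation theorem, there is a linear form
$(z,q)\mapsto bq-\hat\Delta\cdot z$ whose value at any point of $\Rc$ is
strictly smaller than its value at any point of $\Dc$. A constant pair as above
gives a point of $\Rc$ that lies vertically below a point of $\Dc$. Hence $b>0$,
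and we may take $b=1$. Letting $q\downarrow p$ in $\Dc$ and optimizing over $r$
in the dense subset $\Oc$ of $\Lambda$, we find
\[
\E\big[\Gamma(S^f(T),\zeta,\rho)-\hat\Delta\cdot\zeta\big]\le p-h(\hat\Delta)
\qquad\mbox{for all }(\zeta,\rho)\in\Pc .
\]
Now let $(\zeta,\rho)$ be the first of $(z_1,r_1),\dots,(z_n,r_n)$ that
maximizes the integrand. This pair belongs to $\Pc$, so
\[
\E\Big[\max_{m\le n}\{\Gamma(S^f(T),z_m,r_m)-\hat\Delta\cdot z_m\}\Big]
+h(\hat\Delta)\le p .
\]
By \eqref{eq C} and monotone convergence as $n\to\infty$, we get
$J(\hat\Delta)\le p$.

\medskip
\no 4. Steps 2 and 3 show that $p=J(\hat\Delta)=\min J$. By Step 2, every
minimizer of $J$ is held by a strategy in $\Ac^{BH}\subset\Ac$ that
super-replicates $g$ from the capital $p$. This proves the theorem and the
corollary. \qed

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

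{\sc Aumann, R.J. and Perles, M.} (1965), ``A variational problem arising in
economics'', {\sl J. Math. Anal. Appl.}, 11, 488--503.

{\sc Bentahar, I. and Bouchard, B.} (2004), ``Explicit characterization of the
super-replication strategy in financial markets with partial transaction
costs'', arXiv:math/0412247. Published in {\sl Stochastic Process. Appl.}, 117
(2007). Our comments refer to the arXiv version.

{\sc Blum, B.} (2009), ``The face-lifting theorem for proportional transaction
costs in multiasset models'', {\sl Statistics and Decisions}, 27, 357--369.

{\sc Bouchard, B. and Touzi, N.} (2000), ``Explicit solution to the multivariate
super-replication problem under transaction costs'', {\sl Ann. Appl. Probab.},
10, 685--708.

{\sc Cvitani\'c, J. and Karatzas, I.} (1996), ``Hedging and portfolio
optimization under transaction costs: a martingale approach'', {\sl Math.
Finance}, 6, 133--165.

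{\sc Cvitani\'c, J., Pham, H. and Touzi, N.} (1999), ``A closed-form solution to
the problem of super-replication under transaction costs'', {\sl Finance
Stoch.}, 3, 35--54.

{\sc Davis, M. and Clark, J.M.C.} (1994), ``A note on super-replicating
strategies'', {\sl Phil. Trans. Roy. Soc. London A}, 347, 485--494.

{\sc Dolinsky, Y. and Neufeld, A.} (2018), ``Super-replication in fully
incomplete markets'', {\sl Math. Finance}, 28; arXiv:1508.05233.

{\sc Dolinsky, Y. and Soner, H.M.} (2017), ``Convex duality with transaction
costs'', {\sl Math. Oper. Res.}, 42; arXiv:1502.01735.

{\sc Guasoni, P., R\'asonyi, M. and Schachermayer, W.} (2008), ``Consistent
price systems and face-lifting pricing under transaction costs'', {\sl Ann.
Appl. Probab.}, 18, 491--520.

{\sc Jouini, E. and Kallal, H.} (1995), ``Martingales and arbitrage in
securities markets with transaction costs'', {\sl J. Econom. Theory}, 66,
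178--197.

{\sc Kabanov, Yu.} (1999), ``Hedging and liquidation under transaction costs in
currency markets'', {\sl Finance Stoch.}, 3, 237--248.

{\sc Kusuoka, S.} (1992), unpublished working paper, cited after Dolinsky and
Neufeld (2018).

{\sc Levental, S. and Skorohod, A.V.} (1997), ``On the possibility of hedging
options in the presence of transaction costs'', {\sl Ann. Appl. Probab.}, 7,
410--443.

{\sc Rudin, W.} (1991), {\sl Functional Analysis}, second edition, McGraw-Hill,
New York.

{\sc Soner, H.M., Shreve, S. and Cvitani\'c, J.} (1995), ``There is no
nontrivial hedging portfolio for option pricing with transaction costs'',
{\sl Ann. Appl. Probab.}, 5, 327--355.

\endgroup

\end{document}
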